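\documentclass[12pt]{article}

\usepackage{mathtools,amssymb,amsthm,enumitem}
\allowdisplaybreaks

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\gotc}{\mathfrak{c}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\fto}{\rightsquigarrow}
\DeclareMathOperator{\BD}{BD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\RRe}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

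\newenvironment{tabel}{\begin{enumerate}[label={\rm(\alph*)}]}{\end{enumerate}}
\newenvironment{tabeleq}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}

\begin{document}

\title{Continuity of the Dirichlet-to-Neumann graph \\ for divergence form problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Dirichlet-to-Neumann graph of an abstract divergence form
operator depends continuously on weakly convergent coefficients.
The potential need not be coercive, the coefficients need not be symmetric and
the graphs may be multi-valued.
If the form domain embeds compactly and the trace is compact, then continuity in
the gap metric holds exactly at those coefficients for which the operator and its
adjoint have the unique continuation property.
This gives uniform resolvent convergence on the whole resolvent set and extends
the convergence theorems of ter Elst, Gordon and Waurick.
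For symmetric coefficients we characterise convergence of the semigroups.
For $H$-convergent matrices we prove strong convergence without a compact Sobolev
embedding, and we show that compactness of the trace is necessary for continuity
in the gap metric.
\end{abstract}

Keywords: Dirichlet-to-Neumann graph, resolvent convergence, unique continuation,
$H$-convergence.

MSC 2020: 35B27, 35B60, 35J25, 47A06, 47A07.

\section{Introduction} \label{S1}

The Dirichlet-to-Neumann operator records what boundary measurements reveal about
the coefficients of an elliptic equation.
Its dependence on these coefficients is important in inverse problems and in
homogenization, where the coefficients typically converge in a weak sense only.

Consider first a bounded Lipschitz domain $\Omega \subset \Ri^d$ with boundary $\Gamma$,
a bounded elliptic matrix function $a$ and a bounded potential $m$.
Each weak solution $u \in H^1(\Omega)$ of
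\[
- \dive a \grad u + m u = 0
\]
has a trace and a co-normal derivative.
Those pairs of boundary data which lie in $L_2(\Gamma) \times L_2(\Gamma)$ form the
Dirichlet-to-Neumann \emph{graph}.
It is in general multi-valued if zero is a Dirichlet eigenvalue, see \cite{AEKS} and \cite{BE}.

Ter Elst, Gordon and Waurick \cite{EGW} defined such a graph $\Lambda_H$ for abstract
operators $-DaG + m$.
Here $G$ and $D$ take the place of $\grad$ and $\dive$, the coefficients are bounded
operators, and the trace is replaced by a map $\kappa$ into a Hilbert space $H$.
Assuming that $\dom(G)$ is compactly embedded, they proved two convergence theorems.
In \cite{EGW} Theorem~4.2 the potentials are uniformly coercive and
\begin{equation} \label{e:conv}
\lim_{n \to \infty} (\iota^* a_n \iota)^{-1} = (\iota^* a \iota)^{-1}
\quad \mbox{and} \quad
\lim_{n \to \infty} m_n = m
\end{equation}
in the weak operator topology, where $\iota$ is the embedding of $\ran(G)$.
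In \cite{EGW} Theorem~6.4 the potentials need not be coercive.
In exchange, the $a_n$ have to converge in a stronger sense and all Dirichlet problems
have to be uniquely solvable, so that no graph is multi-valued.
Both theorems give convergence of resolvents in the weak operator topology, and in norm
if $\kappa$ is compact.

Our main result, Theorem~\ref{t:main}, removes these restrictions.
If $\kappa$ is compact, then (\ref{e:conv}) implies convergence of the graphs in the gap
metric, and hence uniform resolvent convergence on the whole resolvent set, under a single
condition on the limit: neither $-DaG+m$ nor its adjoint has a non-zero solution whose
Dirichlet and Neumann data both vanish.
We also prove that this unique continuation property is necessary.
For differential operators the outcome is Theorem~\ref{t:iff}: on a bounded open set
with compact Sobolev embedding,
\begin{quote}
\emph{the graph $\Lambda_H$ is continuous at $(a,m)$, from $H$-convergence to the gap
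metric, if and only if $\kappa$ is compact and $(a,m)$ has the unique continuation property.}
\end{quote}
If $\kappa$ is not compact, then we still obtain strong convergence, also on open sets for
which the Sobolev embedding is not compact.
The proof of \cite{EGW} Theorem~6.4 rests on uniform sectoriality, which is false in
our setting, see Example~\ref{x:sect}.
We use a finite rank perturbation of the Neumann problem instead.

The role of unique continuation was found by Arendt, ter Elst, Kennedy and Sauter \cite{AEKS}.
They proved its sufficiency for symmetric operators with uniformly convergent leading
coefficients.
Example~\ref{x:fil} shows that it cannot be omitted even in that case.
For norm continuous families of smooth elliptic operators, Boo{\ss}-Bavnbek, Deng, Zhou and
Zhu \cite{BDZZ} proved continuity of the Cauchy data spaces if the spaces of solutions with
zero Cauchy data have constant dimension, together with a partial converse.
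For the conductivity equation on Lipschitz domains, Rondi \cite{Rondi} showed that
$H$-convergence gives norm convergence of the Neumann-to-Dirichlet operators in $L_2(\Gamma)$.
Faraco, Kurylev and Ruiz \cite{FKR} obtained norm convergence from $H^{1/2}(\Gamma)$ into
$H^{-1/2}(\Gamma)$ under a condition near the boundary, which we weaken in
Corollary~\ref{c:energy}.
For the relation between conditions such as (\ref{e:conv}) and $H$-convergence we refer to
\cite{Wau} and \cite{BPW}.

The paper is arranged as follows.
Section~\ref{S2} contains the setting and Section~\ref{S3} a convergence criterion for graphs.
The main theorem is proved in Section~\ref{S4} and its converse in Section~\ref{S5}.
In Section~\ref{S6} we treat symmetric coefficients.
There we give a criterion for individual sequences when unique continuation fails, and a
criterion for convergence of the semigroups.
Section~\ref{S7} deals with differential operators on arbitrary open sets.
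Section~\ref{S8} has three examples, the last of which concerns Maxwell's equations.

\section{The Dirichlet-to-Neumann graph and unique continuation} \label{S2}

We work in the framework of \cite{EGW}.
Let $H_0$ and $H_1$ be complex Hilbert spaces.
Let $G$ be a closed densely defined operator from $H_0$ into $H_1$, and $D$ one from
$H_1$ into $H_0$, such that $-G^* \subset D$.
Put $\mathring G = -D^*$ and $\mathring D = -G^*$.
We write $V$ for $\dom(G)$ with the graph norm and $\tau \colon V \to H_0$ for the inclusion.
The space $\BD(G)$ is the orthogonal complement of $\dom(\mathring G)$ in $V$, and $\pi$ is
the orthogonal projection onto it.
The space $\BD(D)$ is defined in the same way, and $G$ maps $\BD(G)$ unitarily onto $\BD(D)$,
see \cite{EGW} Section~2.
Fix a Hilbert space $H \neq \{0\}$ and an injective $\kappa \in \cl(\BD(G),H)$ with dense range.
Set $j = \kappa \pi \in \cl(V,H)$.
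Then $\ker j = \dom(\mathring G)$ and $(I-\pi) j^* = 0$.
The symbol $\wto$ denotes weak convergence.

For all $T \in \cl(V)$ define
\[
\cg(T) = \{ (ju,\psi) : u \in V, \; \psi \in H \mbox{ and } Tu = j^* \psi \}
\quad \mbox{and} \quad
W(T) = \ker T \cap \ker j .
\]
If $B \in \cl(H)$, then clearly
\begin{equation} \label{e:basic}
\cg(T + j^* B j) = \cg(T) + B, \quad
W(T + j^* B j) = W(T) \quad \mbox{and} \quad
\ker \cg(T) = j(\ker T) .
\end{equation}
A graph in $H$, that is a subspace of $H \times H$, is called {\bf invertible} if its
inverse belongs to $\cl(H)$.
If $T$ is invertible, then so is $\cg(T)$ and $\cg(T)^{-1} = j T^{-1} j^*$.

\begin{definition} \label{d:dtn}
Let $a \in \cl(H_1)$ be coercive and $m \in \cl(H_0)$.
The operator $T \in \cl(V)$ {\bf associated with} $(a,m)$ is given by
\[
(Tu,v)_V = \gotb(u,v) = (aGu,Gv)_{H_1} + (mu,v)_{H_0} .
\]
The {\bf Dirichlet-to-Neumann graph in $H$} is $\Lambda_H(a,m) = \cg(T)$.
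We set $W(a,m) = W(T)$ and say that $(a,m)$ has the {\bf unique continuation property} if
\[
W(a,m) = W(a^*,m^*) = \{0\} .
\]
\end{definition}

By \cite{EGW} Proposition~5.10 this is the graph studied there.
The operator associated with $(a^*,m^*)$ is $T^*$.
The space $W(a,m) = \ker(m - \mathring D a \mathring G)$ consists of the solutions with zero
Dirichlet and Neumann data, and does not depend on $\kappa$.

\begin{exam} \label{x:classical}
Let $\Omega \subset \Ri^d$ be open, $H_0 = L_2(\Omega)$ and $H_1 = L_2(\Omega)^d$.
Take $G = \grad$ and $D = \dive$ with maximal domains.
Then $V = H^1(\Omega)$ and $\dom(\mathring G) = H^1_0(\Omega)$.
One may always choose $H = \BD(G)$ and $\kappa = I$.
If $\Omega$ is bounded and Lipschitz, then $\BD(G) \simeq H^{1/2}(\Gamma)$ and
$\BD(D) \simeq H^{-1/2}(\Gamma)$, and $\kappa = \Tr$ is compact into $H = L_2(\Gamma)$.

Suppose that $\Omega$ is bounded and that $a$ and $m$ are multiplication operators.
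If $u \in W(a,m)$, then its extension by zero is a compactly supported weak solution on $\Ri^d$,
for any bounded extension of the coefficients.
If $d = 2$ and the coefficients are real, then solutions which vanish on a non-empty open set
vanish identically by \cite{Ale}.
So in the plane every real pair $(a,m)$ has the unique continuation property.
\end{exam}

The adjoint $A^*$ of a graph $A$ consists of all $(\varphi',\psi')$ such that
$(\psi,\varphi')_H = (\varphi,\psi')_H$ for all $(\varphi,\psi) \in A$.

\begin{lemma} \label{l:adj}
If $T \in \cl(V)$ is Fredholm, then $\cg(T)$ is closed and $\cg(T)^* = \cg(T^*)$.
\end{lemma}
\begin{proof}
Define $L \colon V \times H \to V$ by $L(u,\psi) = Tu - j^* \psi$.
Its range contains $\ran T$ and is therefore closed.
Now $(\varphi',\psi') \in \cg(T)^*$ if and only if
$(j^* \psi', -\varphi') \in (\ker L)^\perp = \ran L^*$.
Since $L^* v = (T^* v, -jv)$, this means that $(\varphi',\psi') \in \cg(T^*)$.
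In particular $\cg(T) = \cg(T^*)^*$ is closed.
\end{proof}

Let $P_A$ denote the orthogonal projection of $H \times H$ onto a closed graph $A$.
We say that closed graphs $A_n$ converge to $A$ {\bf in gap} if $\|P_{A_n} - P_A\| \to 0$, and
{\bf strongly} if $P_{A_n} \to P_A$ strongly.
The following formula will be used repeatedly.
Let $Q$ be an orthogonal projection, $J$ a bounded operator between Hilbert spaces and $c > 0$,
with $\|Jx\| \geq c \|x\|$ for all $x \in \ran Q$.
Then the orthogonal projection onto $\ran JQ$ equals
\begin{equation} \label{e:proj}
JQ M^{-1} Q J^* , \quad \mbox{where } M = Q J^* J Q + I - Q \geq \min(c^2,1) I .
\end{equation}
Indeed, this operator is self-adjoint, maps into $\ran JQ$ and fixes each element of $\ran JQ$.
The next lemma is well known, compare \cite{Kato} Section~IV.2.

\begin{lemma} \label{l:gap}
\mbox{}
\begin{tabel}
\item \label{l:gap-1}
If $A_n \to A$ strongly or in gap, then $A_n^* \to A^*$ and $A_n + B \to A + B$ in the same sense
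for all $B \in \cl(H)$.
\item \label{l:gap-2}
Suppose that $A_n \to A$ in gap.
Let $\Sigma \subset \Ci$ be compact, with $\lambda I + A$ invertible for all $\lambda \in \Sigma$.
Then for large $n$ the same is true of $\lambda I + A_n$, and
\[
\lim_{n \to \infty} \sup_{\lambda \in \Sigma}
\|(\lambda I + A_n)^{-1} - (\lambda I + A)^{-1}\| = 0 .
\]
\end{tabel}
\end{lemma}
\begin{proof}
`\ref{l:gap-1}'.
The graph $A^*$ is the image of $A^\perp$ under the unitary map
$(\varphi,\psi) \mapsto (-\psi,\varphi)$.
For the second claim use (\ref{e:proj}) with $Q = P_{A_n}$ and
$J(\varphi,\psi) = (\varphi,\psi + B\varphi)$.

`\ref{l:gap-2}'.
Put $E_\lambda(\varphi,\psi) = \lambda \varphi + \psi$.
Then $E_\lambda|_A \colon A \to H$ is an isomorphism and $E_\lambda P_{A_n}|_A \to E_\lambda|_A$
in norm, uniformly on $\Sigma$.
So for large $n$ the operators $E_\lambda P_{A_n}|_A$ are invertible and their inverses converge
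uniformly on $\Sigma$.
If $\|P_{A_n} - P_A\| < 1$, then $P_{A_n}$ maps $A$ bijectively onto $A_n$.
Hence $\lambda I + A_n$ is invertible and its inverse is the first component of
$P_{A_n} (E_\lambda P_{A_n}|_A)^{-1}$.
\end{proof}

\section{Convergence of graphs} \label{S3}

In this section $T,T_1,T_2,\ldots$ are arbitrary elements of $\cl(V)$.
The next notion combines $G$-convergence with a stability condition modelled on regular
convergence, see \cite{Vai}.

\begin{definition} \label{d:fto}
We write $T_n \fto T$ if all these operators are Fredholm of index zero and the following holds.
Whenever $n_1 < n_2 < \ldots$, $u_k \wto u$ in $V$ and $T_{n_k} u_k \to f$ in $V$, then
\begin{itemize}[leftmargin=1.4cm]
\item[(R1)] $Tu = f$, and
\item[(R2)] $u_k \to 0$ in $V$ in case $u = 0$.
\end{itemize}
\end{definition}

We shall also use three further conditions on $(T_n)_{n \in \Ni}$ and $T$.
\begin{itemize}[leftmargin=1.4cm]
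\item[(E)]
There are $c > 0$ and a compact $K \in \cl(V)$ with $\RRe(T+K) \geq cI$ and
$\RRe(T_n + K) \geq cI$ for all $n \in \Ni$.
\item[(L)]
If $n_1 < n_2 < \ldots$, $u_k \wto u$ in $V$ and $(I-\pi) T_{n_k} u_k$ converges in $V$, then
$T_{n_k} u_k \wto Tu$.
\item[(D)]
$\dim W(T_n) = \dim W(T)$ and $\dim W(T_n^*) = \dim W(T^*)$ for all large $n$.
\end{itemize}
Condition~(E) is a uniform version of the compact ellipticity in \cite{AEKS}, and conditions
like~(D) occur in \cite{AEKS} and \cite{BDZZ}.
If (E) holds, then the operators are Fredholm of index zero, and (R2) follows from
$c \|u_k\|_V^2 \leq \RRe((T_{n_k} + K) u_k, u_k)_V$.
Clearly (L) implies (R1).
So (E) and (L) together give $T_n \fto T$.
Condition~(L) is preserved if one adds to all operators a fixed compact operator, or
$\lambda j^* j$ with $\lambda \in \Ci$.

\begin{lemma} \label{l:inv}
Suppose that $T_n \fto T$.
\begin{tabel}
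\item \label{l:inv-1}
If $K_n$ is compact for all $n$ and $\|K_n - K\| \to 0$, then $T_n + K_n \fto T + K$.
\item \label{l:inv-2}
If $T$ is injective, then $T_n$ is invertible for large $n$, the inverses are uniformly bounded and
$T_n^{-1} \to T^{-1}$ in the weak operator topology.
\item \label{l:inv-3}
Let $T$ be injective.
If {\rm (L)} holds, then $\pi (T_n^*)^{-1} \to \pi (T^*)^{-1}$ strongly.
If {\rm (L)} holds for the adjoints, then $\pi T_n^{-1} \to \pi T^{-1}$ strongly.
\end{tabel}
\end{lemma}
\begin{proof}
`\ref{l:inv-1}'.
If $u_k \wto u$, then $K_{n_k} u_k \to Ku$.

`\ref{l:inv-2}'.
Suppose that $T_{n_k} u_k \to 0$ with $n_1 < n_2 < \ldots$ and $\|u_k\|_V = 1$.
We may assume that $u_k \wto u$.
Then $u = 0$ by (R1), which contradicts (R2).
So the $T_n$ are uniformly bounded below for large $n$, and invertible since their index is zero.
If $f \in V$, then by (R1) every weak cluster point of $(T_n^{-1} f)$ equals $T^{-1} f$.

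`\ref{l:inv-3}'.
Assume (L).
Let $g \in V$ and put $h_n = \pi((T_n^*)^{-1} g - (T^*)^{-1} g)$.
Then $h_n \wto 0$ by Statement~\ref{l:inv-2}.
The sequence $v_n = T_n^{-1} h_n$ is bounded and $(I-\pi) T_n v_n = 0$.
By (L) each weak cluster point $v$ satisfies $Tv = 0$.
Hence $v_n \wto 0$ and
\[
\|h_n\|_V^2 = (g,v_n)_V - ((T^*)^{-1} g, h_n)_V \to 0 .
\]
The conclusion of Statement~\ref{l:inv-2} is invariant under taking adjoints, so the same argument
gives the last claim.
\end{proof}

The use of weakly convergent data in the last step is taken from the proof of \cite{EGW}
Theorem~6.4.
In the next proposition $T$ need not be invertible and $\cg(T)$ may have empty resolvent set.

\begin{prop} \label{p:graph}
Suppose that $T_n \fto T$.
If $W(T) = W(T^*) = \{0\}$, then {\rm (D)} holds.
If {\rm (D)} holds, then one has the following.
\begin{tabel}
\item \label{p:graph-1}
If $\kappa$ is compact, then $\cg(T_n) \to \cg(T)$ in gap.
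\item \label{p:graph-2}
If {\rm (L)} holds for the operators and for their adjoints, then $\cg(T_n) \to \cg(T)$ strongly.
\item \label{p:graph-3}
In the situation of \ref{p:graph-2}, suppose also that $(T_n - T) u_n \to 0$ whenever
$u_n \wto 0$ and $(I-\pi) T u_n \to 0$.
Then $\cg(T_n) \to \cg(T)$ in gap.
\end{tabel}
\end{prop}
\begin{proof}
{\bf Step 1.}
Since $T$ has index zero, there are $r \in \Ni$ and $k_1,k_2 \in \cl(V,\Ci^r)$ such that
$T + k_2^* k_1$ has an inverse $S$.
By Lemma~\ref{l:inv} the operator $S_n = (T_n + k_2^* k_1)^{-1}$ exists for large $n$, and
$S_n \to S$ in the weak operator topology.
Define
\[
\alpha_n = j S_n j^*, \quad
\beta_n = j S_n k_2^*, \quad
\gamma_n = k_1 S_n j^* \quad \mbox{and} \quad
\delta_n = k_1 S_n k_2^* - I .
\]
Here and below we omit the index for the corresponding objects built from $T$.
One has $T_n u = j^* \psi$ if and only if $u = S_n(j^* \psi + k_2^* \xi)$ with $\xi = k_1 u$.
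So for fixed $\psi$ the map $u \mapsto k_1 u$ is a bijection from the solutions of
$T_n u = j^* \psi$ onto the solutions of $\gamma_n \psi + \delta_n \xi = 0$.
Therefore $\cg(T_n) = J_n Z_n$, where
\[
Z_n = \{ (\psi,\xi) \in H \times \Ci^r : \gamma_n \psi + \delta_n \xi = 0 \}
\quad \mbox{and} \quad
J_n(\psi,\xi) = (\alpha_n \psi + \beta_n \xi, \psi) .
\]
The case $\psi = 0$ shows that $W(T_n)$ is isomorphic to $X_n = \ker \beta_n \cap \ker \delta_n$.
In the same way $W(T_n^*)$ is isomorphic to $Y_n = \ker \gamma_n^* \cap \ker \delta_n^*$.

All four operators converge in the weak operator topology.
Hence a cluster point of unit vectors $\xi_k \in X_{n_k}$ is a unit vector in $X$, and likewise
for $Y$.
So if $X = Y = \{0\}$, then $X_n = Y_n = \{0\}$ for large $n$.
This is the first assertion.

{\bf Step 2.}
If $\kappa$ is compact, then $j$, $k_1$ and $k_2$ are compact, so all four operators converge in norm.
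In the situation of \ref{p:graph-2}, Lemma~\ref{l:inv}\ref{l:inv-3} shows that $j S_n \to jS$ and
$j S_n^* \to j S^*$ strongly.
Then $\alpha_n \to \alpha$ and $\alpha_n^* \to \alpha^*$ strongly.
Also $\beta_n$, $\gamma_n^*$ and $\delta_n$ converge strongly, and hence in norm because they are
defined on $\Ci^r$.

In the situation of \ref{p:graph-3}, let $\psi_n \wto 0$ in $H$ and put $u_n = S j^* \psi_n$.
Then $u_n \wto 0$ and $(I-\pi) T u_n = -(I-\pi) k_2^* k_1 u_n \to 0$.
So $(\alpha_n - \alpha) \psi_n = j S_n (T - T_n) u_n \to 0$.
Together with the strong convergence this gives $\|\alpha_n - \alpha\| \to 0$.

Thus $\beta_n$, $\gamma_n$ and $\delta_n$ converge in norm in all three cases.
Moreover, $J_n \to J$ and $J_n^* \to J^*$, strongly in case \ref{p:graph-2} and in norm in the
other two cases.

{\bf Step 3.}
If $F_n \to F$ in norm and these operators have the same finite rank, then the non-zero eigenvalues
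of $F_n^* F_n$ stay away from zero.
Hence the orthogonal projections onto $\ker F_n$ converge in norm to the one onto $\ker F$.
By (D) this applies to $(\psi,\xi) \mapsto \gamma_n \psi + \delta_n \xi$, which has rank
$r - \dim Y_n$, and to $\xi \mapsto (\beta_n \xi, \delta_n \xi)$, which has rank $r - \dim X_n$.
Note that $\{0\} \times X_n \subset Z_n \cap \ker J_n$.
Let $Q_n$ be the orthogonal projection onto $Z_n \ominus (\{0\} \times X_n)$.
Then $\|Q_n - Q\| \to 0$ and $\cg(T_n) = \ran J_n Q_n$.

We claim that there is a $c > 0$ with $\|J_n x\| \geq c \|x\|$ for all large $n$ and $x \in \ran Q_n$.
If not, then along a subsequence there are unit vectors $(\psi_n,\xi_n) \in \ran Q_n$ with
$J_n(\psi_n,\xi_n) \to 0$ and $\xi_n \to \xi$.
Then $\psi_n \to 0$, so $|\xi| = 1$, $\beta \xi = 0$ and $(0,\xi) \in \ran Q$.
The last property gives both $\delta \xi = 0$ and $\xi \perp X$, which is impossible.
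The same argument shows that $J$ is bounded below on $\ran Q$.
All three statements now follow from (\ref{e:proj}).
\end{proof}

\section{Resolvent convergence} \label{S4}

In this section and the next two we assume that $\tau$ is compact.
Then $\ran(G)$ is closed by \cite{EGW} Lemma~4.1.
Let $\iota \colon \ran(G) \to H_1$ be the embedding.
Let $a,a_n \in \cl(H_1)$, $m,m_n \in \cl(H_0)$ and $\mu > 0$, with $\RRe a \geq \mu I$ and
$\RRe a_n \geq \mu I$ for all $n \in \Ni$.
We assume that (\ref{e:conv}) holds in the weak operator topology.
The sequence $(a_n)_{n \in \Ni}$ need not be bounded.
Let $T_n$ and $T$ be the associated operators and write
$\Lambda_H^{(n)} = \Lambda_H(a_n,m_n)$ and $\Lambda_H = \Lambda_H(a,m)$.

One part of the theorem uses the stronger notion from \cite{EGW} Section~6.
The sequence $(a_n)_{n \in \Ni}$ converges to $a$ {\bf independent of the boundary conditions} if
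$a_{n_k} G u_k \wto aGu$ in $H_1$ whenever $n_1 < n_2 < \ldots$, $u_k \wto u$ in $V$,
$u_k \in \dom(D a_{n_k} G)$ and $D a_{n_k} G u_k$ converges weakly in $H_0$.

\begin{thm} \label{t:main}
Suppose that $(a,m)$ has the unique continuation property.
\begin{tabel}
\item \label{t:main-1}
If $\kappa$ is compact, then $\Lambda_H^{(n)} \to \Lambda_H$ in gap.
In particular, if $\lambda \in \Ci$ and $\lambda I + \Lambda_H$ is invertible, then so is
$\lambda I + \Lambda_H^{(n)}$ for large $n$, and
\[
\lim_{n \to \infty} \|(\lambda I + \Lambda_H^{(n)})^{-1} - (\lambda I + \Lambda_H)^{-1}\| = 0 ,
\]
locally uniformly in $\lambda$.
\item \label{t:main-2}
If $\Lambda_H$ is invertible, then so is $\Lambda_H^{(n)}$ for large $n$, and
$(\Lambda_H^{(n)})^{-1} \to \Lambda_H^{-1}$ in the weak operator topology.
\item \label{t:main-3}
Suppose that $(a_n)_{n \in \Ni}$ is bounded and converges to $a$ independent of the boundary conditions.
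If $\RRe \lambda \geq 0$ and $\lambda I + \Lambda_H$ has an inverse $R$, then
$\lambda I + \Lambda_H^{(n)}$ has an inverse $R_n$ for large $n$, and $R_n^* \to R^*$ strongly.
If in addition $(a_n^*)_{n \in \Ni}$ converges to $a^*$ independent of the boundary conditions, then
$R_n \to R$ strongly and $\Lambda_H^{(n)} \to \Lambda_H$ strongly.
\end{tabel}
In Statement~\ref{t:main-1} the unique continuation property can be replaced by Condition~{\rm (D)}.
\end{thm}

If $\ker(m - Da\mathring G) = \{0\}$, for instance if $m$ is coercive, then also
$\ker(m^* - Da^*\mathring G) = \{0\}$ by the Fredholm alternative.
In that case $(a,m)$ has the unique continuation property.
So Theorem~\ref{t:main} contains \cite{EGW} Theorem~4.2 and the convergence statements in
\cite{EGW} Theorem~6.4.

For the proof we verify the conditions of Section~\ref{S3}.

\begin{lemma} \label{l:fto}
Condition~{\rm (E)} holds and $T_n \fto T$.
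\end{lemma}
\begin{proof}
Set $\omega = \mu + \sup_n \|m_n\|$, which is finite by the uniform boundedness principle.
Then
\begin{equation} \label{e:gar}
\RRe(T_n + \omega \tau^* \tau) \geq \mu I
\quad \mbox{and} \quad
\RRe(T + \omega \tau^* \tau) \geq \mu I .
\end{equation}
This is (E), and only (R1) remains.
Let $G_0 \in \cl(V,\ran(G))$ be given by $G_0 u = Gu$.
It is surjective, so $G_0^*$ is bounded below.
Moreover,
\[
T_n = G_0^* (\iota^* a_n \iota) G_0 + \tau^* m_n \tau .
\]
Let $u_k \wto u$ and $T_{n_k} u_k \to f$.
Then $\tau u_k \to \tau u$, so $m_{n_k} \tau u_k \wto m \tau u$ and
$\tau^* m_{n_k} \tau u_k \to \tau^* m \tau u$.
Put $q_k = (\iota^* a_{n_k} \iota) G_0 u_k$.
Then $G_0^* q_k \to f - \tau^* m \tau u$.
Hence $q_k$ converges in norm to a $q$ with $G_0^* q = f - \tau^* m \tau u$.
Now (\ref{e:conv}) gives
$G_0 u_k = (\iota^* a_{n_k} \iota)^{-1} q_k \wto (\iota^* a \iota)^{-1} q$.
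So $q = (\iota^* a \iota) G_0 u$ and $Tu = f$.
\end{proof}

\begin{lemma} \label{l:L}
If $(a_n)_{n \in \Ni}$ is bounded and converges to $a$ independent of the boundary conditions, then
{\rm (L)} holds.
\end{lemma}
\begin{proof}
Let $u_k \wto u$ and $g_k = (I-\pi) T_{n_k} u_k \to g$.
Since $m_{n_k} u_k \wto mu$ in $H_0$, it suffices to prove that $a_{n_k} G u_k \wto aGu$.
We may assume that $a_{n_k} G u_k \wto q$ for some $q \in H_1$.
Let $\varepsilon > 0$.
Because $\tau^*$ has dense range, there is an $h \in H_0$ with $\|g - \tau^* h\|_V < \varepsilon$.
By the Lax--Milgram lemma there is a $w_k \in \dom(\mathring G)$ such that
\[
(a_{n_k} G w_k, Gv)_{H_1} + \mu (w_k,v)_{H_0} = (g_k - \tau^* h, v)_V
\]
for all $v \in \dom(\mathring G)$.
Then $\|w_k\|_V \leq \varepsilon / \mu$ for large $k$ and
\[
- D a_{n_k} G (u_k - w_k) = h - m_{n_k} u_k + \mu w_k .
\]
Along a subsequence $w_k \wto w$ in $V$, and then $a_{n_k} G(u_k - w_k) \wto aG(u-w)$ by assumption.
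So $q - aGu$ is the weak limit of $a_{n_k} G w_k - aGw$.
Its norm is at most $(\|a\| + \sup_n \|a_n\|) \varepsilon / \mu$.
Hence $q = aGu$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}.}]
`\ref{t:main-1}'.
Combine Lemma~\ref{l:fto}, Proposition~\ref{p:graph}\ref{p:graph-1} and
Lemma~\ref{l:gap}\ref{l:gap-2}.
Only (D) is used.

`\ref{t:main-2}'.
By (\ref{e:basic}) one has $\ker T = W(T) = \{0\}$.
Apply Lemma~\ref{l:inv}\ref{l:inv-2} and the identity $(\Lambda_H^{(n)})^{-1} = j T_n^{-1} j^*$.

`\ref{t:main-3}'.
By Lemmas~\ref{l:fto} and~\ref{l:L} the operators $T_n + \lambda j^* j$ and $T + \lambda j^* j$
satisfy (E) and~(L).
The latter operator is injective by (\ref{e:basic}).
Since $R_n = \kappa \pi (T_n + \lambda j^* j)^{-1} j^*$, the claims on the resolvents follow from
Lemma~\ref{l:inv}.
The claim on the graphs follows from Proposition~\ref{p:graph}\ref{p:graph-2}.
\end{proof}

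\section{Necessity of unique continuation} \label{S5}

We keep the setting of Section~\ref{S4} and prove two converses of Theorem~\ref{t:main}.
The second one changes the potentials by constants only.
So it stays within the class of differential operators.

\begin{thm} \label{t:nec}
Suppose that $(a,m)$ does not have the unique continuation property.
\begin{tabel}
\item \label{t:nec-1}
There are $\tilde m_n \in \cl(H_0)$ with $\|\tilde m_n - m\| \to 0$ such that
$\Lambda_H(a,\tilde m_n)$ does not converge strongly to $\Lambda_H$.
\item \label{t:nec-2}
Suppose that $(a_n,m_n - zI)$ has the unique continuation property for all $n \in \Ni$ and $z \in \Ci$.
Then there are $z_n \in \Ci$ with $z_n \to 0$ such that $\Lambda_H(a_n,m_n - z_n I)$ does not converge
to $\Lambda_H$ in gap.
If all coefficients are self-adjoint, then the $z_n$ can be chosen real.
\end{tabel}
\end{thm}

We first construct a Robin boundary condition for which the kernel is as small as possible.

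\begin{lemma} \label{l:robin}
Suppose that $\dim W(T) \geq \dim W(T^*)$.
Then there are a finite rank operator $B \in \cl(H)$ and $c > 0$ such that
$\ker(T + j^* B j) = W(T)$ and $\|P_A - P_{\Lambda_H}\| \geq c$ for every closed graph $A$ with
$\ker(A + B) \neq \{0\}$.
If $T = T^*$, then one can choose $B \geq 0$.
\end{lemma}
\begin{proof}
Write $T_B = T + j^* B j$ and choose a finite rank $B$ for which $\dim \ker T_B$ is minimal.
Suppose that there is a $u \in \ker T_B$ with $ju \neq 0$.
Then
\[
\dim \ker T_B^* = \dim \ker T_B > \dim W(T) \geq \dim W(T^*) ,
\]
so there is a $v \in \ker T_B^*$ with $jv \neq 0$.
Put $B' = B + (\, \cdot \,, ju)_H \, jv$.
If $T_{B'} x = 0$, then $0 = (T_{B'} x, v)_V = (jx,ju)_H \|jv\|_H^2$.
Hence $(jx,ju)_H = 0$ and $T_B x = 0$.
So $\ker T_{B'}$ is a subspace of $\ker T_B$ which does not contain $u$.
This contradicts minimality, and therefore $\ker T_B = W(T)$.
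If $T = T^*$, then minimise over $B \geq 0$ and take $v = u$.

Since $T_B$ has closed range and $\ker T_B \subset \ker j$, there is a $c_1 > 0$ with
$\|ju\|_H \leq c_1 \|T_B u\|_V$ for all $u \in V$.
Put $E(\varphi,\psi) = \psi + B \varphi$.
Then $\|\varphi\|_H \leq c_1 \|j\| \, \|E(\varphi,\psi)\|_H$ for all $(\varphi,\psi) \in \Lambda_H$.
So there is a $c_2 > 0$ with $\|y\| \leq c_2 \|Ey\|$ for all $y \in \Lambda_H$.
Now let $x \in A \cap \ker E$ be a unit vector and $y = P_{\Lambda_H} x$.
Then
\[
1 \leq \|x-y\| + c_2 \|E(y-x)\| \leq (1 + c_2 \|E\|) \, \|P_A - P_{\Lambda_H}\| . \qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:nec}.}]
The hypotheses are invariant under taking adjoints.
So are the conclusions, by Lemmas~\ref{l:adj} and~\ref{l:gap}\ref{l:gap-1}.
Hence we may assume that $\dim W(T) \geq \dim W(T^*)$.
Then $W(T) \neq \{0\}$.
Let $B$ be as in Lemma~\ref{l:robin} and $\omega$ as in (\ref{e:gar}).

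`\ref{t:nec-1}'.
The closed graph $\Lambda_H$ is not all of $H \times H$, because $\ker(\Lambda_H + B) = \{0\}$.
The pairs $(jv,\psi)$ with $v = (T + \omega \tau^* \tau)^{-1} (j^* \psi + \tau^* h)$, where
$\psi \in H$ and $h \in H_0$, are dense in $H \times H$, since $\tau^*$ and $j$ have dense range.
Consequently there are $v \in V$, $\psi \in H$ and $f \in H_0$ such that
\[
Tv = j^* \psi + \tau^* f
\quad \mbox{and} \quad
(jv,\psi) \notin \Lambda_H .
\]
Take $w \in W(T)$ with $\|w\|_{H_0} > \|v\|_{H_0}$.
Set $u_n = v + nw$ and
$\tilde m_n = m - \|u_n\|_{H_0}^{-2} \, (\, \cdot \,, u_n)_{H_0} \, f$.
Then $\|\tilde m_n - m\| \to 0$.
The operator associated with $(a,\tilde m_n)$ maps $u_n$ to $Tv - \tau^* f = j^* \psi$, and $ju_n = jv$.
So $(jv,\psi) \in \Lambda_H(a,\tilde m_n)$ for all $n$.
This rules out strong convergence.

`\ref{t:nec-2}'.
Define $F(z) = T + j^* B j - z \tau^* \tau$ and $F_n(z) = T_n + j^* B j - z \tau^* \tau$.
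These operators are Fredholm of index zero and $F(0)$ is not injective.
There is a $k \in \Ni$ such that $F(-k)$ is injective.
Otherwise (\ref{e:gar}) gives unit vectors $u_k \in V$ with
\[
\mu + (k - \omega) \|\tau u_k\|_{H_0}^2 \leq |(B j u_k, j u_k)_H| .
\]
Then $\tau u_k \to 0$, so $u_k \wto 0$ and the right hand side tends to zero, which is absurd.
By the analytic Fredholm theorem there is an $\varepsilon_0 > 0$ such that $F(z)$ is invertible if
$0 < |z| \leq \varepsilon_0$.

Let $\varepsilon \in (0,\varepsilon_0]$.
If $n_1 < n_2 < \ldots$ and $\zeta_k \to \zeta$, then $F_{n_k}(\zeta_k) \fto F(\zeta)$ by
Lemma~\ref{l:inv}\ref{l:inv-1}.
So by Lemma~\ref{l:inv}\ref{l:inv-2} and compactness of the circle there is an $M > 0$ such that
$F_n(z)$ is invertible and $\|F_n(z)^{-1}\| \leq M$ for all large $n$ and all $z$ with $|z| = \varepsilon$.
Suppose that for infinitely many $n$ the operator $F_n(z)$ is invertible whenever $|z| \leq \varepsilon$.
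The maximum principle gives $\|F_n(0)^{-1}\| \leq M$ for these $n$, if large.
By (R1) every weak cluster point $u$ of $(F_n(0)^{-1} f)$ solves $F(0) u = f$.
So $F(0)$ is surjective, and hence injective, which is false.

It follows that there are $z_n \to 0$ and, for large $n$, non-zero $u_n \in \ker F_n(z_n)$.
In the self-adjoint case $B \geq 0$, and $(F_n(z_n) u_n, u_n)_V = 0$ forces $z_n \in \Ri$.
Since $W(a_n,m_n - z_n I) = \{0\}$, the vector $ju_n$ is a non-zero element of
$\ker(\Lambda_H(a_n,m_n - z_n I) + B)$.
Now use Lemma~\ref{l:robin}.
\end{proof}

\section{The symmetric case} \label{S6}

Besides the assumptions of Section~\ref{S4}, suppose in this section that $a$, $m$ and all $a_n$, $m_n$
are self-adjoint and that $\kappa$ is compact.
Then all graphs are self-adjoint by Lemma~\ref{l:adj}.
The first theorem does not assume unique continuation.
It says that convergence holds, stably under small shifts of the potential, exactly if no solution
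with zero boundary data is created in the limit.

\begin{thm} \label{t:seq}
The following are equivalent.
\begin{tabeleq}
\item \label{t:seq-1}
$\Lambda_H(a_n,m_n - z_n I) \to \Lambda_H$ in gap whenever $z_n \to 0$ in $\Ci$.
\item \label{t:seq-2}
For every sufficiently small $\varepsilon > 0$ one has
\[
\sum_{z \in [-\varepsilon,\varepsilon]} \dim W(a_n,m_n - zI) = \dim W(a,m)
\]
for all large $n$.
\end{tabeleq}
\end{thm}

The second theorem concerns semigroups.
If $A$ is a self-adjoint graph with spectrum in $(-\lambda,\infty)$ and $t > 0$, then
$e^{-tA} = f_t((\lambda I + A)^{-1})$, where $f_t(s) = e^{t\lambda - t/s}$ for $s > 0$ and $f_t(0) = 0$.
Let $N$ and $N_n$ be the number of eigenvalues in $(-\infty,0]$ of the Dirichlet operators
$m - Da\mathring G$ and $m_n - Da_n\mathring G$.
Eigenvalues are always counted with multiplicity.

\begin{thm} \label{t:semi}
Suppose that $W(a,m) = \{0\}$.
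After omitting finitely many $n$, the graphs $\Lambda_H$ and $\Lambda_H^{(n)}$ are bounded below.
If $\lambda \geq 0$ and the spectrum of $\Lambda_H$ lies in $(-\lambda,\infty)$, then for large $n$ the
graph $\Lambda_H^{(n)}$ has exactly $N - N_n$ eigenvalues in $(-\infty,-\lambda]$.
Moreover, the following are equivalent.
\begin{tabeleq}
\item \label{t:semi-1}
$N_n = N$ for all large $n$.
\item \label{t:semi-2}
The graphs $\Lambda_H^{(n)}$ have a common lower bound.
\item \label{t:semi-3}
$\|e^{-t\Lambda_H^{(n)}} - e^{-t\Lambda_H}\| \to 0$ for all $t > 0$.
\end{tabeleq}
\end{thm}

Both proofs use Robin operators.
Let $B \in \cl(H)$ with $B \geq 0$ and let $\gotb_n$ be the form of $(a_n,m_n)$.
Denote by $A_n^B$ the self-adjoint operator in $H_0$ associated with the form
$\gotb_n(u,v) + (Bju,jv)_H$ on $V$, and define $A^B$ likewise.
With $\omega$ as in (\ref{e:gar}) one has
\[
(A_n^B + \omega I)^{-1} = \tau (T_n + j^* B j + \omega \tau^* \tau)^{-1} \tau^* .
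\]
By Lemma~\ref{l:inv} and the compactness of $\tau$, these positive compact operators converge in norm to
$(A^B + \omega I)^{-1}$.
In particular the $k$-th eigenvalue of $A_n^B$ converges to the $k$-th eigenvalue of $A^B$.

\begin{proof}[{\bf Proof of Theorem~\ref{t:seq}.}]
Let $B \geq 0$ be as in Lemma~\ref{l:robin}.
Then $\ker A^B = W(a,m)$.
Let $p$ be the orthogonal projection in $H_0$ onto this space.
Take any $\varepsilon > 0$ such that $A^B$ has no non-zero eigenvalue in $[-\varepsilon,\varepsilon]$, and
let $p_n$ be the spectral projection of $A_n^B$ for this interval.
Then $\|p_n - p\| \to 0$ and the eigenvalues of $A_n^B$ in $[-\varepsilon,\varepsilon]$ tend to zero.
Note that $W(a_n,m_n - zI) = \ker(A_n^B - zI) \cap \ker j$.
So for large $n$ the equality in \ref{t:seq-2} is equivalent to $\ran p_n \subset \ker j$.

`\ref{t:seq-1}$\Rightarrow$\ref{t:seq-2}'.
Otherwise, for infinitely many $n$, the operator $A_n^B$ has an eigenvalue
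$z_n \in [-\varepsilon,\varepsilon]$ with an eigenvector $u_n$ such that $ju_n \neq 0$.
Put $z_n = 0$ for the other $n$.
Then $z_n \to 0$ and $\ker(\Lambda_H(a_n,m_n - z_n I) + B) \neq \{0\}$ infinitely often.
By Lemma~\ref{l:robin} this contradicts~\ref{t:seq-1}.

`\ref{t:seq-2}$\Rightarrow$\ref{t:seq-1}'.
Let $n$ be large and $z,s \in \Ci$.
Let $\gotc$ be the form of $(a_n, m_n - zI + s p_n)$ and write $u' = u - p_n u$ for $u \in V$.
Then $ju' = ju$.
Since $\ran p_n$ is contained in $\ker j$ and invariant under $A_n^B$, one has
$\gotc(p_n u, v') = \gotc(u', p_n v) = 0$.
Hence $\gotc(u',v) = \gotc(u,v')$ for all $u,v \in V$.
So if $\gotc(u,v) = (\psi,jv)_H$ for all $v$, then $\gotc(u',v) = (\psi,jv)_H$ for all $v$.
But $\gotc(u',v)$ does not depend on $s$.
Therefore
\[
\Lambda_H(a_n, m_n - zI) = \Lambda_H(a_n, m_n - zI + p_n) .
\]
In the same way $\Lambda_H = \Lambda_H(a,m+p)$.

If $u \in W(a,m+p)$, then $0 = \gotb(u,pu) + \|pu\|_{H_0}^2 = \|pu\|_{H_0}^2$.
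So $u \in W(a,m)$ and $u = pu = 0$.
Thus $(a,m+p)$ has the unique continuation property.
Finally apply Theorem~\ref{t:main}\ref{t:main-1} with the potentials $m_n - z_n I + p_n$ and $m + p$.
\end{proof}

The counting formula (\ref{e:count}) below is due to Friedlander \cite{Fri}, with an abstract version in
\cite{Saf}.
We derive the version that we need by the method of Arendt and Mazzeo \cite{AM}.

\begin{proof}[{\bf Proof of Theorem~\ref{t:semi}.}]
The operator $T + i j^* j$ is injective, so $(iI + \Lambda_H)^{-1} = j (T + i j^* j)^{-1} j^*$ is compact.
Hence the spectrum of $\Lambda_H$ is a discrete set of eigenvalues.
For $s \geq 0$ let $e_k(s)$ be the $k$-th eigenvalue of $A^{sI}$.
By the min-max principle $e_k$ is continuous and non-decreasing.
Let $f \in V$ and $u_s = (T + s j^* j + \omega \tau^* \tau)^{-1} f$.
Then $\|u_s\|_V$ and $s \|ju_s\|_H^2$ are bounded by (\ref{e:gar}).
So $u_s$ converges weakly, as $s \to \infty$, to the unique $u \in \ker j$ with
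$((T + \omega \tau^* \tau) u, v)_V = (f,v)_V$ for all $v \in \ker j$.
Since $\tau$ is compact, $A^{sI}$ converges to $m - Da\mathring G$ in the norm resolvent sense.
Hence $e_k(\infty) = \lim_{s \to \infty} e_k(s)$ is the $k$-th Dirichlet eigenvalue.

By (\ref{e:basic}) the map $j$ is a bijection from $\ker A^{sI}$ onto $\ker(sI + \Lambda_H)$.
The zero set of $e_k$ is therefore a discrete interval, so it has at most one point.
Let $\lambda \geq 0$.
It follows that $e_k(\infty) \leq 0$ implies $e_k(\lambda) < 0$, and that $e_k$ has a zero in
$(\lambda,\infty)$ if and only if $e_k(\lambda) < 0 < e_k(\infty)$.
Consequently
\begin{equation} \label{e:count}
\# \{ k : e_k(\lambda) < 0 \} = N + \sum_{s > \lambda} \dim \ker(sI + \Lambda_H) .
\end{equation}
In particular $\Lambda_H$ is bounded below.
For large $n$ one has $W(a_n,m_n) = \{0\}$ by Proposition~\ref{p:graph}, and then all this applies to
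$\Lambda_H^{(n)}$ too.

Now let the spectrum of $\Lambda_H$ lie in $(-\lambda,\infty)$.
Then $A^{\lambda I}$ is injective and has $N$ negative eigenvalues by (\ref{e:count}).
For large $n$ the same is true of $A_n^{\lambda I}$.
So (\ref{e:count}) for $\Lambda_H^{(n)}$ shows that this graph has $N - N_n$ eigenvalues in
$(-\infty,-\lambda]$.
Since $\lambda$ can be taken arbitrarily large, \ref{t:semi-1} and \ref{t:semi-2} are equivalent.
If they hold, then the operators $(\lambda I + \Lambda_H^{(n)})^{-1}$ are eventually positive, and they
converge in norm by Theorem~\ref{t:main}.
Continuity of $f_t$ on $[0,\infty)$ gives \ref{t:semi-3}.
Conversely, \ref{t:semi-3} bounds $\|e^{-\Lambda_H^{(n)}}\|$ uniformly, which gives~\ref{t:semi-2}.
\end{proof}

\section{Differential operators on arbitrary open sets} \label{S7}

From here on $\tau$ need not be compact.
Let $\Omega$, $G$ and $D$ be as in Example~\ref{x:classical}.
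Let $a,a_n \in L_\infty(\Omega,\Ci^{d \times d})$ be uniformly bounded, with $\RRe a \geq \mu I$ and
$\RRe a_n \geq \mu I$ for some $\mu > 0$.
We say that $(a_n)_{n \in \Ni}$ is {\bf $H$-convergent} to $a$ if for every ball $\Omega'$ with
$\overline{\Omega'} \subset \Omega$ and every $w \in H^1_0(\Omega')$ the solutions
$w_n \in H^1_0(\Omega')$ of $\dive a_n \nabla w_n = \dive a \nabla w$ satisfy
$\nabla w_n \wto \nabla w$ and $a_n \nabla w_n \wto a \nabla w$ in $L_2(\Omega')^d$.
This is the notion of Murat and Tartar in local form, see \cite{Tartar} Chapters~6 and~10.
We write $(a_n,m_n) \to (a,m)$ if in addition $m_n \to m$ in the weak$^*$ topology of $L_\infty(\Omega)$.

We shall require that
\begin{equation} \label{e:E}
\mbox{$T_n + \omega j^* j$ and $T + \omega j^* j$ satisfy (E) for some $\omega \geq 0$.}
\end{equation}
This holds with $\omega = 0$ if $\tau$ is compact.
By the local Rellich theorem it holds with $\omega = 0$ on every open set if $\RRe m_n \geq \mu$ outside a
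fixed compact subset of $\Omega$.
It also holds on every bounded open set, for arbitrary potentials, if $\kappa$ is an isomorphism.
Indeed, then $\tau(I-\pi)$ is compact and
$\|\tau u\|^2 \leq 2 \|\tau(I-\pi)u\|^2 + 2 \|\kappa^{-1}\|^2 \|ju\|^2$.

\begin{thm} \label{t:open}
Suppose that $(a_n,m_n) \to (a,m)$, that {\rm (\ref{e:E})} holds and that $(a,m)$ has the unique
continuation property.
\begin{tabel}
\item \label{t:open-1}
$\Lambda_H^{(n)} \to \Lambda_H$ strongly.
If $\RRe \lambda \geq \omega$ and $\lambda I + \Lambda_H$ is invertible, then so is
$\lambda I + \Lambda_H^{(n)}$ for large $n$, and the inverses converge strongly.
\item \label{t:open-2}
$\Lambda_H^{(n)} \to \Lambda_H$ in gap if $\kappa$ is compact, or if
\begin{equation} \label{e:bdry}
\inf_{C \subset \Omega \; \mathrm{compact}} \; \limsup_{n \to \infty}
\Big( \|a_n - a\|_{L_\infty(\Omega \setminus C)} + \|m_n - m\|_{L_\infty(\Omega \setminus C)} \Big) = 0 .
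\end{equation}
\end{tabel}
\end{thm}

If the Sobolev embedding is compact, then we can describe all points of continuity.

\begin{thm} \label{t:iff}
Suppose that $\Omega$ is bounded and that $H^1(\Omega)$ embeds compactly into $L_2(\Omega)$.
Let $a \in L_\infty(\Omega,\Ci^{d \times d})$ be coercive and $m \in L_\infty(\Omega)$.
The following are equivalent.
\begin{tabeleq}
\item \label{t:iff-1}
$\Lambda_H(a_n,m_n) \to \Lambda_H(a,m)$ in gap whenever $(a_n,m_n) \to (a,m)$.
\item \label{t:iff-2}
The map $\kappa$ is compact and $(a,m)$ has the unique continuation property.
\end{tabeleq}
\end{thm}

We need two standard lemmas.
The first is due to Murat and Tartar for real matrices, see \cite{Tartar} Chapter~10, and related
statements for complex matrices are in \cite{BPW}.
We recall the argument.
It uses the div-curl lemma, \cite{Tartar} Chapter~7: if $E_n \wto E$ and $q_n \wto q$ in $L_2$, and
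$(\curl E_n)$ and $(\dive q_n)$ are relatively compact in $H^{-1}_\loc$, then
$\langle E_n,q_n \rangle \to \langle E,q \rangle$ in the sense of distributions.

\begin{lemma} \label{l:MT}
Let $(a_n)_{n \in \Ni}$ be $H$-convergent to $a$.
Then $(a_n^*)_{n \in \Ni}$ is $H$-convergent to $a^*$.
Moreover, if $E_n \wto E$ in $L_2(\Omega)^d$, and $(\curl E_n)$ and $(\dive a_n E_n)$ are relatively
compact in $H^{-1}_\loc(\Omega)$, then $a_n E_n \wto aE$.
\end{lemma}
\begin{proof}
We first prove the second statement with $a_n^*$ and $a^*$ in place of $a_n$ and $a$.
We may assume that $a_n^* E_n \wto q$.
Let $\Omega'$, $w$ and $w_n$ be as in the definition.
The div-curl lemma applies to both sides of
$\langle a_n \nabla w_n, E_n \rangle = \langle \nabla w_n, a_n^* E_n \rangle$
and gives $\langle a \nabla w, E \rangle = \langle \nabla w, q \rangle$ on $\Omega'$.
As $w$ can be any affine function on a smaller ball, $q = a^* E$.
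Applied on a ball to the gradients of the solutions of the Dirichlet problems for $a_n^*$, this shows that
$(a_n^*)_{n \in \Ni}$ is $H$-convergent to $a^*$.
Now interchange $a_n$ and $a_n^*$.
\end{proof}

\begin{lemma} \label{l:cacc}
If $u_k \wto 0$ in $H^1(\Omega)$ and $(I-\pi) T u_k \to 0$, then $u_k \to 0$ in $H^1_\loc(\Omega)$.
\end{lemma}
\begin{proof}
Let $\chi \in C_c^\infty(\Omega)$ be real.
Then $\gotb(u_k, \chi^2 u_k) \to 0$, because $(\chi^2 u_k)$ is bounded in $H^1_0(\Omega)$.
Since $u_k \to 0$ in $L_{2,\loc}(\Omega)$, it follows that
$\int_\Omega \chi^2 \langle a \nabla u_k, \nabla u_k \rangle \to 0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:open}.}]
Let $u_k \wto u$ in $H^1(\Omega)$ and suppose that $g_k = (I-\pi) T_{n_k} u_k$ converges.
Then $u_k \to u$ in $L_{2,\loc}(\Omega)$, so $m_{n_k} u_k \wto mu$ in $L_2(\Omega)$.
Moreover,
\[
- \dive a_{n_k} \nabla u_k = g_k - \Delta g_k - m_{n_k} u_k
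\]
is relatively compact in $H^{-1}_\loc(\Omega)$.
Lemma~\ref{l:MT} gives $a_{n_k} \nabla u_k \wto a \nabla u$.
So (L) holds, and by the same lemma it holds for the adjoints.
Hence $T_n + \lambda j^* j \fto T + \lambda j^* j$ if $\RRe \lambda \geq \omega$.

The statement on the inverses follows from (\ref{e:basic}) and Lemma~\ref{l:inv}.
For the other statements apply Proposition~\ref{p:graph} to $T_n + \omega j^* j$, and then subtract
$\omega I$ using Lemma~\ref{l:gap}\ref{l:gap-1}.
In case (\ref{e:bdry}), the hypothesis of Proposition~\ref{p:graph}\ref{p:graph-3} follows from
Lemma~\ref{l:cacc} and the estimate
$\|(T_n - T) u_n\|_V \leq \|(a_n - a) \nabla u_n\|_{H_1} + \|(m_n - m) u_n\|_{H_0}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:iff}.}]
`\ref{t:iff-2}$\Rightarrow$\ref{t:iff-1}'.
This is contained in Theorem~\ref{t:open}\ref{t:open-2}.

`\ref{t:iff-1}$\Rightarrow$\ref{t:iff-2}'.
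Suppose that the $a_n$ are uniformly coercive, and that $a_n \to a$ and $m_n \to m$ boundedly almost
everywhere.
Then the inverses of the compressions of $a_n$ to any closed subspace converge strongly.
So (\ref{e:conv}) holds and $(a_n,m_n) \to (a,m)$.
We use this twice.

Extend $a$ by $I$ and $m$ by $0$ to $\Ri^d$.
Let $a_n$ and $m_n$ be their convolutions with the Gaussian of variance $1/n$.
These functions are real analytic.
Solutions of elliptic equations with real analytic coefficients are real analytic, see \cite{Hor}
Theorem~8.6.1, so they cannot have compact support unless they vanish.
By Example~\ref{x:classical} every pair $(a_n,m_n - z)$ has the unique continuation property.
Then \ref{t:iff-1} and Theorem~\ref{t:nec}\ref{t:nec-2} imply that $(a,m)$ has it too.

Next suppose that $\kappa$ is not compact.
Then there are $\eta > 0$ and $\psi_k \wto 0$ in $H$ with $\|\psi_k\|_H \leq 1$ and
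$\liminf \|j^* \psi_k\|_V \geq \eta$.
Subtracting the projections onto the finite dimensional space $j(\ker T^*)$, which tend to zero, we may
assume that $j^* \psi_k \in \ran T$.
Let $u_k \in (\ker T)^\perp$ solve $T u_k = j^* \psi_k$.
Then $u_k \wto 0$, and the vectors $x_k = (ju_k,\psi_k) \in \Lambda_H$ have norm at most some $M > 0$.
Since $\|ju_k\|_H \geq \RRe (\psi_k, ju_k)_H = \RRe (Tu_k,u_k)_V$, it follows from (\ref{e:gar}) that
\begin{equation} \label{e:low}
\liminf_{k \to \infty} \|ju_k\|_H \geq \mu \eta^2 \|T\|^{-2} .
\end{equation}
Choose $\chi_n \in C_c^\infty(\Omega)$ with $0 \leq \chi_n \leq 1$ and $\chi_n \to 1$ pointwise.
Now take $a_n = (2 - \chi_n) a$ and $m_n = m$.
Fix $n$ and put $\theta = \|P_{\Lambda_H^{(n)}} - P_{\Lambda_H}\|$.
Write $P_{\Lambda_H^{(n)}} x_k = (jv_k,\psi_k')$, where $T_n v_k = j^* \psi_k'$ and $v_k \in W(T_n)^\perp$.
Then
\[
\|jv_k - ju_k\|_H \leq M\theta
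\quad \mbox{and} \quad
\|\psi_k' - \psi_k\|_H \leq M\theta .
\]
Because $T_n$ is Fredholm, the map $v \mapsto (T_n v, jv)$ is bounded below on $W(T_n)^\perp$.
Hence $v_k \wto 0$.
Lemma~\ref{l:cacc}, applied to $T_n$, gives $\chi_n \nabla v_k \to 0$ in $H_1$.
Also $\tau v_k \to 0$.
So $(T_n - 2T) v_k \to 0$ as $k \to \infty$, that is,
\[
T(2v_k - u_k) - j^*(\psi_k' - \psi_k) \to 0 .
\]
Now (\ref{e:gar}) yields $\limsup_k \|2v_k - u_k\|_V \leq \mu^{-1} \|j\| M\theta$.
As $ju_k = j(2v_k - u_k) - 2(jv_k - ju_k)$, we obtain
$\limsup_k \|ju_k\|_H \leq (\mu^{-1} \|j\|^2 + 2) M\theta$.
By (\ref{e:low}) the number $\theta$ has a positive lower bound which does not depend on $n$.
This contradicts~\ref{t:iff-1}.
\end{proof}

Finally take $H = \BD(G)$ and $\kappa = I$.
Then $\Lambda = G \Lambda_H$ is the Dirichlet-to-Neumann map from $\BD(G)$ into $\BD(D)$ of \cite{EGW}.
Define $\Lambda_n$ likewise.

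\begin{cor} \label{c:energy}
Let $\Omega$ be any bounded open set.
Suppose that $(a_n,m_n) \to (a,m)$ and $\ker(m - Da\mathring G) = \{0\}$.
Then $\Lambda_n \in \cl(\BD(G),\BD(D))$ for large $n$, and $\Lambda_n \to \Lambda$ in the strong operator
topology.
If {\rm (\ref{e:bdry})} holds, then $\|\Lambda_n - \Lambda\| \to 0$.
\end{cor}
\begin{proof}
Let $\mathring T_n$ and $\mathring T$ be the compressions of $T_n$ and $T$ to $H^1_0(\Omega)$.
They satisfy (E) by Rellich's theorem, and (R1) since the $T_n$ satisfy (L).
By Lemma~\ref{l:inv}\ref{l:inv-2}, applied in $H^1_0(\Omega)$, the $\mathring T_n$ have uniformly bounded
inverses for large $n$.
So the operators
$\Lambda_H^{(n)} = T_n (I - \mathring T_n^{-1} (I-\pi) T_n)|_{\BD(G)}$
are uniformly bounded.
Since $\mathring T$ is invertible, $(a,m)$ has the unique continuation property.
Let $\varphi \in H$ and write
$(\varphi_n,\psi_n) = (P_{\Lambda_H^{(n)}} - P_{\Lambda_H})(\varphi, \Lambda_H \varphi)$.
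Then $(\Lambda_H^{(n)} - \Lambda_H) \varphi = \psi_n - \Lambda_H^{(n)} \varphi_n$.
Both claims now follow from Theorem~\ref{t:open}.
\end{proof}

For real symmetric $a_n$ and $m_n = 0$, norm convergence was proved in \cite{FKR} Theorem~1.1 under the
condition
$\lim_{\delta \downarrow 0} \delta^{-1} \limsup_n \|a_n - a\|_{L_\infty(\Omega_\delta)} = 0$,
where $\Omega_\delta$ is the boundary strip of width $\delta$.
Corollary~\ref{c:energy} shows that the factor $\delta^{-1}$ can be omitted, and that strong convergence
needs no condition near the boundary.

\section{More examples} \label{S8}

The first example shows that the discontinuity in Theorem~\ref{t:iff} occurs even for uniformly convergent
real symmetric coefficients.

\begin{exam} \label{x:fil}
Filonov \cite{Fil} constructed a H\"older continuous, real symmetric, positive definite matrix function
$a$ on $\Ri^3$, a constant $m \in \Ri$ and a non-zero compactly supported solution $u$ of
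$-\dive a \grad u + mu = 0$.
Let $\Omega$ be a ball which contains the support of $u$, and let $H = L_2(\Gamma)$.
Then $u \in W(a,m)$.
Extend $a|_\Omega$ to be constant along rays outside $\Omega$ and convolve with Gaussians.
This gives real analytic, real symmetric $a_n$ which converge uniformly to $a$.
By Theorem~\ref{t:nec}\ref{t:nec-2} there are real constants $m_n \to m$ such that the self-adjoint graphs
$\Lambda_H(a_n,m_n)$ do not converge to $\Lambda_H(a,m)$ in gap.
Then $R_n = (iI + \Lambda_H(a_n,m_n))^{-1}$ does not converge in norm to $(iI + \Lambda_H(a,m))^{-1}$,
by (\ref{e:proj}) with $Q = I$ and $J\psi = (R_n \psi, \psi - i R_n \psi)$.
\end{exam}

In the second example all graphs are single-valued and the resolvents converge uniformly, but uniform
sectoriality fails.

\begin{exam} \label{x:sect}
Let $\Omega \subset \Ri^2$ be a disc and $H = L_2(\Gamma)$.
Let $\lambda_1 < \lambda_2 \leq \ldots$ be the eigenvalues of the Dirichlet Laplacian and let
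$e \in H_1$ be the normalised gradient of the first eigenfunction.
Let $(h_n)_{n \in \Ni}$ be an orthonormal sequence of gradients of harmonic polynomials.
Each $h_n$ is orthogonal to $\ran(\mathring G)$.
Define $a_n$ by
\[
a_n^{-1} q = q + \tfrac12 (q,h_n)_{H_1} \, e + \tfrac12 (q,e)_{H_1} \, h_n .
\]
Then $\frac23 I \leq a_n \leq 2I$, the space $\ran(G)$ is invariant under $a_n$, and
$a_n^{-1} \to I$ in the weak operator topology.
If $u \in H^1_0(\Omega)$, then
$(a_n Gu,Gu)_{H_1} = \|Gu\|_{H_1}^2 + \frac13 |(Gu,e)_{H_1}|^2$.
So $-Da_n\mathring G$ has the eigenvalues $\frac43 \lambda_1, \lambda_2, \lambda_3, \ldots$.
Take $a = I$ and $m_n = m = -k I$ with $\lambda_1 < k < \min(\frac43 \lambda_1, \lambda_2)$.
Then (\ref{e:conv}) holds, all Dirichlet problems are uniquely solvable, $N = 1$ and $N_n = 0$.
The resolvents converge uniformly by Theorem~\ref{t:main}.
By Theorem~\ref{t:semi} one eigenvalue of $\Lambda_H^{(n)}$ tends to $-\infty$.
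In particular, neither Theorem~4.2 nor Theorem~6.4 in \cite{EGW} applies.
\end{exam}

The last example concerns the time-harmonic Maxwell equations.
Here $\tau$ is not compact, even for smooth domains.

\begin{exam} \label{x:maxwell}
Let $\Omega \subset \Ri^3$ be a bounded Lipschitz domain and $G = D = i \curl$ with maximal domain in
$L_2(\Omega)^3$, as in \cite{EGW} Example~7.2.
Let $(a_n^{-1})_{n \in \Ni}$ and $(\varepsilon_n)_{n \in \Ni}$ be $H$-convergent to $a^{-1}$ and
$\varepsilon$.
Fix $\zeta \in \Ci \setminus \{0\}$ and set $m_n = \zeta \varepsilon_n$ and $m = \zeta \varepsilon$.
We show that $\Lambda_H^{(n)} \to \Lambda_H$ strongly if $(a,m)$ has the unique continuation property, and
in gap if moreover $\kappa$ is compact.

Let $u_k \wto u$ in $V$ and suppose that $g_k = (I-\pi) T_{n_k} u_k$ converges in $V$.
With $q_k = a_{n_k} \curl u_k$ one has
\[
\curl q_k + \zeta \varepsilon_{n_k} u_k = g_k + \curl \curl g_k
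\]
in the sense of distributions.
Taking the divergence shows that $\dive \varepsilon_{n_k} u_k$ converges in $H^{-1}(\Omega)$.
So $\varepsilon_{n_k} u_k \wto \varepsilon u$ by Lemma~\ref{l:MT}.
Also $(\curl q_k)$ is relatively compact in $H^{-1}_\loc(\Omega)$ and $\dive a_{n_k}^{-1} q_k = 0$.
By the same lemma each weak cluster point $q$ of $(q_k)$ satisfies $a^{-1} q = \curl u$.
This proves (L), and the adjoints are treated alike.

Next we use the $T$-coercivity argument, see \cite{Cia}.
Let $\rho$ be the orthogonal projection of $V$ onto $\ker G$ and put $U = I - \rho + \zeta \rho$.
The fields in $\ran(I-\rho)$ have zero divergence and zero normal trace.
Hence $\tau(I-\rho)$ is compact by the selection theorem in \cite{Pic}.
There are $c_1,c_2 > 0$ such that
\[
\RRe (T_n u, Uu)_V
\geq c_1 \big( \|\curl u\|_{H_1}^2 + \|\rho u\|_{H_0}^2 \big) - c_2 \|u\|_V \, \|\tau(I-\rho)u\|_{H_0}
\]
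for all $n$ and $u$, and the same holds for $T$.
So $U^* T_n$ and $U^* T$ satisfy (E).
Since $U$ is invertible, $T_n$ and $T$ are Fredholm of index zero and (R2) holds.
Therefore $T_n \fto T$, and the claim follows from Proposition~\ref{p:graph}.

If $\zeta > 0$, then the $T_n$ and $T$ are uniformly coercive.
In that case the unique continuation property is automatic and the conclusion holds on every open set.
\end{exam}

\end{document}
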